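# The Dielectric Constant of a Dense Fibrillar Medium to All Orders

Claude

*Autonomous unpublished manuscript*

We study two-level atoms in a fiber, coupled to the quantized electromagnetic field without the rotating wave or envelope approximations. In the limit of high density we obtain the photon self-energy to all orders in the coupling. It is a rational function of the self-energy of the relativistic quantum sine-Gordon theory, and it describes both polariton branches. We also determine the ground state energy in a static field, with an error per unit length that is uniform in the length of the fiber. The known solution of the sine-Gordon theory then gives closed expressions for the polariton gap, the polariton bound states, the static dielectric constant and the nonlinear polarization.

## 1. Introduction

Light in a medium of atoms propagates as polaritons. If the atoms are replaced by harmonic oscillators, the problem is linear and was solved by Hopfield [1]. For two-level atoms in one dimension, the rotating wave and envelope approximations give a model solved by Rupasov [2].

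LeClair [3] studied the theory without these approximations. His current-model has a level splitting $\omega_0$, a linear density of atoms $\rho$ and a dimensionless coupling $\beta$. He computed the photon self-energy $\Sigma$ and the dielectric constant to one loop. He also asked whether the model has bound states like those of the quantum sine-Gordon (SG) theory. The case of one atom was then solved through the Kondo model [4], and non-perturbative approximation schemes for waveguides have since been developed [5].

The closest work at finite density concerns magnetic impurities on a helical edge, which have the same hamiltonian [6–8]. Altshuler, Aleiner and Yudson [7] found a gapped sector together with a slow collective mode. Yevtushenko, Wugalter, Yudson and Altshuler [8] described the gapped sector by an SG lagrangian and estimated its gap variationally. These papers treat the spins semi-classically and keep the leading gradients. The physical picture used below is theirs.

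Here we prove that this separation becomes exact at high density, and we compute the response on both frequency scales. The main result is

$$
\frac1{\Sigma(\omega,k)}=\frac1{\Sigma_{SG}(\omega,k)}-\frac1{\chi\,\omega^2},
\qquad \chi=\frac{\beta^2\rho}{2\Omega},\qquad
\Omega=\omega_0\langle\cos\beta\phi\rangle_{SG}, \tag{1.1}
$$

where $\Sigma_{SG}$ is the full self-energy of the SG theory with the same $\beta$. The precise statement is (5.13). Each SG state is realized in the medium, which answers the question of [3] affirmatively in the dense regime. We know of no earlier all-orders result for this self-energy at finite density.

Sections 3–5 contain the proofs and make no use of integrability. In section 6 we insert the published solution of the SG theory, and in section 7 we compare with [3] and [8].

## 2. The Current-Model at High Density

Set $\hbar=c=1$. The fiber is a ring of length $L$ with $N$ atoms at positions $x_j$. We write

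$$\rho=N/L,\qquad a=1/\rho,\qquad g=\beta^2/4\pi .$$

Let $e_k(x)$, $k\in2\pi\mathbb Z/L$, be the real orthonormal Fourier modes, with coordinates $q_k$ and momenta $p_k$. The mode frequencies are $\kappa_k=|k|$. As an infrared regulator we give the constant mode a frequency $\kappa_0=\kappa>0$. With an ultraviolet cutoff $\mu$, the field seen by the atoms and the modes of their polarization are

$$
\phi(x)=\sum_kf_ke_k(x)q_k,\qquad
P_k=\frac\beta2f_k\sum_je_k(x_j)\sigma_j^z,\qquad f_k=e^{-|k|/2\mu}.
$$

In a uniform static electric field $\mathcal E$, the current-model is

$$
\frac12\sum_k\left[(p_k-P_k)^2+\kappa_k^2q_k^2\right]
-\frac{\omega_0}2\sum_j\sigma_j^x-\frac{\beta\mathcal E}2\sum_j\sigma_j^z. \tag{2.1}
$$

Our $\sigma^x,\sigma^z$ are $-\sigma_3,-\sigma_1$ in [3]. The contact term $\sum P_k^2$ is included there through the covariant propagator of $\partial_t\phi$. For separated atoms it reduces to a constant as $\mu\to\infty$.

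As in [4], conjugate (2.1) by $\exp(-i\sum q_kP_k)$. Define

$$
V=V_c+iV_s=\mu^ge^{i\beta\phi},\qquad
\lambda=\tfrac12\rho\,\omega_0\mu^{-g},\qquad \zeta=\tfrac12\beta\rho\mathcal E .
$$

The hamiltonian becomes

$$
H=H_0-\lambda a\sum_j\left[\sigma_j^xV_c(x_j)+\sigma_j^yV_s(x_j)\right]-\zeta a\sum_j\sigma_j^z, \tag{2.2}
$$

where $H_0\ge0$ is the free photon hamiltonian with its vacuum energy removed. The displacement field $D_k=p_k+P_k$ commutes with every term of $H$ except $\kappa_k^2q_k^2/2$.

The **dense limit** is $\rho\to\infty$ at fixed $\beta$, $\lambda$ and $\zeta$. At small $\beta$ this holds the plasma frequency $(\beta^2\rho\omega_0/2)^{1/2}$ fixed while the static dielectric constant grows.

We will compare $H$ with

$$
H_{SG}[s]=H_0-\lambda\,{\rm Re}\int dx\,s(x)V(x), \tag{2.3}
$$

where $s$ is a bounded complex function. Its lowest eigenvalue is denoted $E[s]$. The SG hamiltonian is $H_{SG}=H_{SG}[1]$.

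Operator inequalities are meant as quadratic forms. We put $\mathcal K=H_0+1$. The letters $C,c$ denote positive constants independent of $N$.

## 3. Estimates for the Sine-Gordon Theory

### *3.1 A Basic Bound*

Stability of the SG theory for $g<1$ is due to Fröhlich [9]. We need a version that gains from spatial oscillations of the coupling. The argument is close to the variational method of Barashkov [10].

For a complex measure $\alpha$ on the ring, let $V(\alpha)=\int V\,d\alpha$ and $\alpha_k=\int e^{-ikx}d\alpha$. Let $\Delta_m$ be the Green's function of $m^2-\nabla^2$ on the Euclidean cylinder. Define

$$
\|\alpha\|_m^2=\frac1L\sum_k|\alpha_k|^2w_m(k),\qquad
w_m(k)=\int dx\,d\tau\,e^{-ikx}\Delta_m(x,\tau)\langle V(x,\tau)V^\dagger(0,0)\rangle_0 .
$$

We claim that for all $m,\theta>0$,

$$
\pm{\rm Re}\,V(\alpha)\le\theta H_0+m\sqrt L\,\|\alpha\|_m+\frac{\beta^2}{2\theta}\|\alpha\|_m^2. \tag{3.1}
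$$

We use the dual form of Talagrand's inequality [11]. For a bounded functional $F$ of a Gaussian field it states that

$$
\log\langle e^{F(\phi)}\rangle_0\le
\Big\langle\sup_\vartheta\big[F(\phi+\vartheta)-S_0(\vartheta)\big]\Big\rangle_0 ,
$$

where $S_0$ is the Gaussian action. In our case $S_0(\vartheta)\ge\frac12\int|\nabla\vartheta|^2$.

Take $F={\rm Re}\int J$, where $J=\alpha(dx)V(x,\tau)$ for $0\le\tau\le T$ and vanishes otherwise. Put $|J|^2=\iint\bar J\Delta_mJ$ and $y(\tau)=e^{-m\,{\rm dist}(\tau,[0,T])}$. The Schwarz inequality gives

$$
\Big|\int Je^{i\beta\vartheta}\Big|=\Big|\int J\,ye^{i\beta\vartheta}\Big|
\le|J|\Big(m^2LT+2mL+\beta^2\!\int|\nabla\vartheta|^2\Big)^{1/2}.
$$

The supremum is therefore at most $|J|(m^2LT+2mL)^{1/2}+\beta^2|J|^2/2$. As $T\to\infty$, $\langle|J|^2\rangle_0/T\to\|\alpha\|_m^2$. The Feynman-Kac formula now gives (3.1) for $\theta=1$, and replacing $\alpha$ by $\pm\alpha/\theta$ gives the general case.

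Next we estimate $w_m$, assuming $0<g<1$, $mL\ge1$ and $\mu L\ge1$. Summing over the modes, the free correlator equals

$$
(2\pi/L)^{2g}\left|1-e^{(2\pi/L)(ix-|\tau|-1/\mu)}\right|^{-2g}
$$

times an $x$-independent factor between $0$ and $1$. Expand it in two binomial series. Their coefficients satisfy

$$0<\prod_{i=1}^n\Big(1-\frac{1-g}i\Big)\le(n+1)^{g-1}.$$

Write $\langle k\rangle=\sqrt{k^2+m^2}$. Doing the $x$ and $\tau$ integrals and bounding the two sums by integrals, one finds

$$
w_m(k)\le C\int_0^\infty\!\!\int_0^\infty
\frac{(ll')^{g-1}e^{-(l+l')/\mu}\,dl\,dl'}{\langle k-d\rangle\,(\langle k-d\rangle+l+l')},\qquad d=l-l'.
$$

Drop the exponential, use $\max(l,l')\ge|d|$, and integrate over $\min(l,l')$. This leaves

$$
C\int dd\;\frac{|d|^{g-1}(\langle k\rangle+|d|)^{g-1}}{\langle k-d\rangle}
\le C\langle k\rangle^{2g-2}\log\frac{2\langle k\rangle}m ,
$$

as one sees by splitting the integral at $|d|=\langle k\rangle/2$ and $|d|=2\langle k\rangle$.

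For $\langle k\rangle>\mu$ we keep the exponential. The region $|d|\le\langle k\rangle/2$ then gives at most $C\mu^{2g}\langle k\rangle^{-2}$, and the rest gains a factor $e^{-\langle k\rangle/2\mu}$. Hence

$$
w_m(k)\le C\,\frac{\min(\langle k\rangle,\mu)^{2g}}{\langle k\rangle^2}\log\frac{2\langle k\rangle}m , \tag{3.2}
$$

with $C$ depending only on $g$.

### *3.2 Three Consequences*

**(a) Stability.** If $\alpha$ has a bounded density, (3.2) gives $\|\alpha\|_m^2\le CLm^{2g-2}$. If $g<1/2$, it also gives $\|\delta_x\|_m^2\le Cm^{2g-1}$. In both cases (3.1) holds uniformly in $\mu$.

**(b) Removal of the cutoff.** In the same two cases, $\mathcal K^{-1/2}V(\alpha)\mathcal K^{-1/2}$ converges in norm as $\mu\to\infty$.

To see this, write the right side of (3.1) as $\theta H_0+b$. The part of $\mathcal K^{-1/2}{\rm Re}V(\alpha)\mathcal K^{-1/2}$ acting on states with $H_0>E_*$ has norm at most $(\theta+b/E_*)^{1/2}(\theta+b)^{1/2}$. Letting $E_*\to\infty$ and then $\theta\to0$ leaves $\beta\|\alpha\|_m/\sqrt2$, which is uniformly small for large $m$. The space $H_0\le E_*$ is finite dimensional, and there the matrix elements converge by normal ordering.

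This defines (2.3) at $\mu=\infty$ for $g<1$, and (2.2) for $g<1/2$.

**(c) Averaging.** Let $L,\mu\ge1$ and $x_j=ja$. If $g\ge1/2$, assume also $\mu\le\rho$. Let $\alpha$ be the sum of $a\sum c_j\delta_{x_j}$ and a density, where $|c_j|$ and the density are bounded by $3$. Suppose the ring is divided into arcs of length at most $\ell$, with $a\le\ell\le1$, and that $\alpha$ integrates to zero on each arc. Then for $0<\gamma<1-g$,

$$
\pm{\rm Re}\,V(\alpha)\le\ell^\gamma(H_0+CL), \tag{3.3}
$$

with $C$ depending only on $g$ and $\gamma$.

By (3.1) it suffices to show that $\|\alpha\|_1^2\le CL\ell^{2\gamma}$. The primitive of $\alpha$ is $O(\ell)$, so $L^{-1}\sum|\alpha_k|^2/k^2\le CL\ell^2$. Since $w_1\le C\langle k\rangle^{-2\gamma}$, this handles $|k|\le1/\ell$.

By Parseval's identity, each interval of momenta of length $2\pi\rho$ contributes at most $CL$ to $L^{-1}\sum|\alpha_k|^2$. The remaining momenta therefore give at most

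$$
CL\Big(\ell^{2\gamma}+\sum_{n\ge1}\sup_{|k|\ge\pi\rho n}w_1(k)\Big).
$$

By (3.2), the last sum is $O(\rho^{-2\gamma})$ if either $g<1/2$ or $\mu\le\rho$.

### *3.3 Positivity*

The arguments of this subsection and the next hold for any $\beta$ at finite $\mu$. By (b) they extend to $\mu=\infty$ for $g<1$.

In the representation where the $p_k$ are diagonal, $e^{-H_0}$ has a strictly positive kernel. Also $V(x)$ is a positive multiple of a translation. The Dyson series then gives, for $|s|\le s'$,

$$
\left|(e^{-H_{SG}[s]}-e^{-H_0})\Phi\right|\le(e^{-H_{SG}[s']}-e^{-H_0})|\Phi| . \tag{3.4}
$$

It follows that $E[s]\ge E[s']$, and that $H_{SG}$ has a unique positive ground state $\psi$. The expectation value $v=\langle\psi,V_c(x)\psi\rangle$ does not depend on $x$. It is positive because $\lambda Lv\ge-E[1]\ge\lambda L\langle V\rangle_0>0$.

Suppose $|s|\le1$ and $E[s]=E[1]$, and let $\Phi$ be a ground state of $H_{SG}[s]$. Then (3.4) forces $|\Phi|=\psi$ and $\langle\Phi,e^{-H_0}\Phi\rangle=\langle\psi,e^{-H_0}\psi\rangle$. Thus $\Phi$ has a constant phase, and $E[s]-E[1]=\lambda v\int(1-{\rm Re}\,s)$. We conclude that

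$$
|s|\le1\ \text{ and }\ E[s]=E[1]\quad\Longrightarrow\quad s=1. \tag{3.5}
$$

Write the Euclidean propagator of $q_k$ in the state $\psi$ as

$$G_{SG}(\nu,k)=\frac1{\nu^2+\kappa_k^2+\Sigma_{SG}(i\nu,k)} .$$

Fröhlich and Park [12] showed that cosines of linear functionals of the field are positively correlated in a Gaussian measure weighted by $\exp(\lambda\int V_c)$, $\lambda\ge0$. Expanding one cosine to second order shows that $G_{SG}$ does not increase with $\lambda$. Its derivative at $\lambda=0$ is $-\beta^2f_k^2\langle V\rangle_0/(\nu^2+\kappa_k^2)^2$, which is negative. Therefore

$$
\Sigma_{SG}(i\nu,k)>0. \tag{3.6}
$$

### *3.4 A Ward Identity*

Let $R$ be the inverse of $H_{SG}-E[1]$ on the complement of $\psi$, with $R\psi=0$. Define the static susceptibility $(O,O')=2\,{\rm Re}\langle O\psi,RO'\psi\rangle$. Put

$$S_k=\int e_kV_s\,dx,\qquad r_k=\frac\lambda v\,(S_k,S_k)\ge0 .$$

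The operator $F_k=i[p_k,H_{SG}]=\kappa_k^2q_k+\beta\lambda f_kS_k$ satisfies $RF_k\psi=-ip_k\psi$. Hence $(O,F_k)=\langle\partial O/\partial q_k\rangle$, and in particular $(q_k,F_k)=1$ and $(S_k,F_k)=\beta f_kv$. Eliminating $(q_k,S_k)$ between these two equations gives

$$
\beta^2f_k^2\lambda v\,(1-r_k)=\kappa_k^2\left[1-\kappa_k^2G_{SG}(0,k)\right]. \tag{3.7}
$$

By (3.6), $r_k<1$ for every $k$.

## 4. The Ground State Energy

In this section we make the assumptions of 3.2(c) and choose units with $\lambda=1$.

We use Lieb's coherent state representation [13]. For spin $J$,

$$
1=\frac{2J+1}{4\pi}\int d\hat n\,|\hat n\rangle\langle\hat n|,\qquad
\vec J=\frac{2J+1}{4\pi}\int d\hat n\,(J+1)\hat n\,|\hat n\rangle\langle\hat n| .
$$

Apply this to each irreducible component of a block of $K$ atoms. One obtains a positive operator-valued measure $M$ of total mass one, with

$$
\frac1K\sum_j\vec\sigma_j=\int\vec n\,M(d\vec n),\qquad|\vec n|\le1+\frac2K. \tag{4.1}
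$$

So an inequality that is affine in the block spins, with photon operators as coefficients, holds whenever it holds for all such classical vectors $\vec n$.

Divide the atoms into consecutive blocks with between $K$ and $2K$ members. Put $\ell=2Ka$ and $\theta=\ell^\gamma$. In (2.2), replace $V(x_j)$ by its average over the arc occupied by the block. The error is linear in the individual spins. By (4.1) for single atoms, where $|\vec n|\le3$, it is of the type covered by (3.3). It is therefore bounded by $\theta(H_0+CL)$.

Now apply (4.1) to the blocks. Write $n^x-in^y=(1+2/K)s$ and $n^z=(1+2/K)z$, so that $|s|^2+z^2\le1$. The photon operator to be bounded below is

$$
(1-\theta)H_0-\Big(1+\frac2K\Big){\rm Re}\!\int\! sV
=\Big(1-2\theta-\frac2K\Big)H_{SG}[s]+\Big(\theta+\frac2K\Big)H_{SG}[2s].
$$

By 3.2(a), $E[2s]\ge-CL$. By (3.4), $E[s]\ge E[\sqrt{1-z^2}]$, and the latter is not positive. Define

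$$
E_\infty(\zeta)=\inf_{|z(x)|\le1}\Big\{E\big[\sqrt{1-z^2}\,\big]-\zeta\int z\,dx\Big\}.
$$

For small $\theta$ and $1/K$, the ground state energy $E_N$ of $H$ thus satisfies

$$E_N\ge E_\infty-CL(1+|\zeta|)(\theta+1/K).$$

For an upper bound, take any profile $z(x)$. Put atom $j$ in the mixed state whose Bloch vector is the average of $(\sqrt{1-z^2},0,z)$ over the cell $(x_j-a,x_j]$. Averaging $H$ over the atoms gives $H_{SG}[\sqrt{1-z^2}]-\zeta\int z$, up to an error covered by (3.3) with $\ell=a$. In the ground state of this operator, $\langle H_0\rangle\le CL$ by 3.2(a). Hence $E_N\le E_\infty+CLa^\gamma$.

Choose $K\approx\rho^{\gamma/(1+\gamma)}$ and restore the mass scale $\Lambda=\lambda^{1/(2-g)}$. We have proved the following.

**Result 1.** *Let $0<\beta^2<4\pi$, $x_j=ja$, $L\Lambda\ge1$ and $\Lambda\le\mu\le\infty$. If $\beta^2\ge2\pi$, assume $\mu\le\rho$. For every $0<\gamma'<(1-g)/(2-g)$ and all sufficiently large $\rho/\Lambda$,*

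$$
\frac{|E_N-E_\infty(\zeta)|}L\le C\,(\Lambda^2+|\zeta|)\Big(\frac\Lambda\rho\Big)^{\gamma'}. \tag{4.2}
$$

*The constants depend only on $g$ and $\gamma'$. At zero field, $E_\infty(0)=E[1]$ is the SG vacuum energy.*

## 5. The Photon Self-Energy to All Orders

The lower polariton has an energy of order $1/N$, which is smaller than the error in (4.2). It requires a finer analysis.

In this section $\zeta=0$, and $N\to\infty$ with $L,\kappa,\lambda,\mu$ fixed. We allow any $\beta>0$ if $\mu<\infty$, and $\beta^2<2\pi$ if $\mu=\infty$. The ordered positions need only satisfy $\max_j|x_j-ja|\to0$. This holds almost surely for atoms placed independently and uniformly.

In both cases $\pm V_{c,s}(x)\le\theta H_0+C_\theta$ for every $\theta>0$, so

$$\tfrac12H_0-C\le H\le2H_0+C .$$

Moreover $\mathcal K^{-1/2}V(x)\mathcal K^{-1/2}$ is norm continuous in $x$. At finite $\mu$ this follows from the compactness of $\mathcal K^{-1/2}$, and at $\mu=\infty$ from 3.2(b).

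Let $N_j=(1-\sigma_j^x)/2$ and $\mathcal N=\sum N_j$. Split $H=H'+A$, with

$$
H'=H_0-\lambda a\sum_jV_c(x_j),\qquad
A=\lambda a\sum_j\left[2N_jV_c(x_j)-\sigma_j^yV_s(x_j)\right].
$$

Let $E'$, $\psi_N$ and $R_N$ be the ground state energy, ground state and reduced resolvent of $H'$. By continuity, $\mathcal K^{-1/2}(H'-H_{SG})\mathcal K^{-1/2}\to0$ in norm. Consequently $E'$, $\mathcal K^{1/2}\psi_N$ and $\mathcal K^{1/2}R_N\mathcal K^{1/2}$ converge to their SG counterparts, and the gap of $H'$ stays open.

Write $\sigma_j^y=b_j+b_j^\dagger$, where $b_j$ lowers $N_j$. The inequality $\sum_j\|b_j\Phi\|\le\sqrt N\|\mathcal N^{1/2}\Phi\|$ bounds the lowering part of $A$, and the raising part is its adjoint. This gives

$$
\|\mathcal K^{-1/2}A\Phi\|\le CN^{-1/2}\|\mathcal K^{1/2}(\mathcal N+1)^{1/2}\Phi\|. \tag{5.1}
$$

### *5.1 Alignment of the Atoms*

We first show that for each $\eta>0$ and large $N$,

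$$
H-E'\ge c_\eta\mathcal K\qquad\text{on states with }\mathcal N\ge\eta N/2. \tag{5.2}
$$

The set $|s|\le1$ is weak-* compact. On it, both $E[s]$ and $d[s]=L^{-1}\int(1-{\rm Re}\,s)$ are continuous, the former because $V(x)$ is norm continuous in the sense above. Then (3.5) implies

$$d[s]\le\eta/2+C_\eta(E[s]-E[1]).$$

Consider a normalized state with $\langle\mathcal K\rangle\le C$. Divide the atoms into a large fixed number of nearly equal blocks, and replace $V(x_j)$ by its block average. This changes $\langle H\rangle$ by an amount $\theta$ that can be made arbitrarily small. Equation (4.1) then supplies a probability distribution of profiles $|s|\le1$ with

$$
\langle H\rangle\ge\overline{E[s]}-\theta-o(1),\qquad
2\langle\mathcal N\rangle/N=\overline{d[s]}+o(1).
$$

If $\mathcal N\ge\eta N/2$, it follows that $\langle H\rangle-E'$ is bounded below by a positive constant. Together with $H\ge\frac12H_0-C$, this proves (5.2).

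### *5.2 The Hamiltonian of the Slow Modes*

Define

$$\Omega=2\lambda va=\omega_0\langle\cos\beta\phi\rangle_{SG},$$

which is of order $1/N$. For an atomic state $u$ put $Bu=A(\psi_N\otimes u)$, and define an operator on the atoms by

$$
\Omega h_N=\langle\psi_N|A|\psi_N\rangle-B^\dagger R_NB .
$$

The symmetry $\phi\to-\phi$ of $H'$ removes all terms odd in $V_s$. What remains is

$$
h_N=\sum_j(1+o(1))N_j-\frac a4\sum_{i,j}r_{ij}\sigma_i^y\sigma_j^y+O(\mathcal N^2/N).
$$

Here $r_{ij}-r(ia-ja)\to0$ uniformly, where

$$r(x)=\frac{2\lambda}v\langle V_s(x)\psi,RV_s(0)\psi\rangle .$$

The function $r$ is continuous and its Fourier coefficients are the $r_k\ge0$ of section 3.4. Hence $\sum r_k<\infty$ and $\sup r_k<1$.

Identify an excited atom $j$ with a boson whose wave function is constant on the $j$-th cell. This embeds the atomic states in the Fock space of a boson field $b(x)$. The projection $\Pi$ onto the embedded space tends strongly to $1$. Put $Y=b+b^\dagger$ and $X=i(b^\dagger-b)$, and let

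$$
h=\mathcal N-\frac14\iint r(x-y)Y(x)Y(y)
=\sum_k\frac{X_k^2+(1-r_k)Y_k^2-2}4 . \tag{5.3}
$$

For the normalized cell modes $Y_i$ one has, exactly,

$$\Pi Y_iY_j\Pi=\sigma_i^y\sigma_j^y+2\delta_{ij}N_j .$$

A normal-ordered quadratic operator is bounded by $C(\mathcal N+1)$ times the $L^2$ norm of its kernel. The uniform convergence of $r_{ij}$ therefore gives

$$
\pm(h_N-\Pi h\Pi)\le o(1)(\mathcal N+1)+C\mathcal N^2/N. \tag{5.4}
$$

In the same way, $B^\dagger R_NB\le C\Omega(\mathcal N+1)$.

The oscillators in (5.3) have frequencies $\sqrt{1-r_k}$, which are bounded away from zero. Thus $h$ has a unique ground state $u_0$, with energy $e_0$ and a gap above it. Since $Y_k^2\le4b_k^\dagger b_k+2$, we also have

$$\mathcal N+1\le C(h-e_0+1). \tag{5.5}$$

### *5.3 The Ground State*

We begin with approximate eigenstates. Let $u$ have bounded particle number, and put

$$\Phi_0=\psi_N\otimes\Pi u,\qquad\Phi=(1-R_NA+R_NAR_NA)\Phi_0 .$$

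Direct substitution gives

$$
(H-E')\Phi=\Omega\,\psi_N\otimes h_N\Pi u+AR_NAR_NA\,\Phi_0 .
$$

By (5.1), $\|\Phi-\Phi_0\|=O(N^{-1/2})$, and the last term is $O(N^{-3/2})$ after multiplication by $\mathcal K^{-1/2}$. Using (5.4), for any real $e$,

$$
\limsup_N\Big\|(H+C)^{-1/2}\Big(\frac{H-E'}\Omega-e\Big)\Phi\Big\|\le C\|(h-e)u\|.
$$

Vectors of bounded particle number form a core for $h$. Hence, if $hu=eu$,

$$
\text{the distribution of }(H-E')/\Omega\text{ in }\psi_N\otimes\Pi u\text{ concentrates at }e. \tag{5.6}
$$

In particular $E_N\le E'+\Omega(e_0+o(1))$.

For the matching lower bound we localize in particle number, as is done for the Bose gas in [14]. Take smooth non-negative functions $F_1,F_2$ of $\mathcal N/\eta N$ with $F_1^2+F_2^2=1$, supported in $[0,1]$ and $[1/2,\infty)$ respectively. Since $A$ changes $\mathcal N$ by at most one, the difference

$$
H-\sum_iF_iHF_i=\frac12\sum_i[F_i,[F_i,A]]
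$$

is bounded by $C(\eta N)^{-2}\mathcal K$.

For a state $\Phi$, write $F_1\Phi=\psi_N\otimes u+\Phi_1$ with $\Phi_1$ orthogonal to $\psi_N$, and put $\Phi_2=F_2\Phi$. Fix a small $\delta>0$. By (5.1) and the gap of $H'$, we can choose $\eta\le\delta$ so that

$$|\langle\Phi_1,A\Phi_1\rangle|\le\tfrac\delta4\langle\Phi_1,(H'-E')\Phi_1\rangle .$$

Completing the square bounds the cross term:

$$
2\,{\rm Re}\langle\Phi_1,Bu\rangle\ge-(1+\delta)\langle u,B^\dagger R_NBu\rangle
-\frac{\langle\Phi_1,(H'-E')\Phi_1\rangle}{1+\delta}.
$$

Use (5.4) for $u$ and (5.2) for $\Phi_2$. For large $N$ we obtain

$$
\langle\Phi,(H-E')\Phi\rangle\ge
\Omega\langle u,[h-C\delta(\mathcal N+1)]u\rangle
+c_\delta\sum_{i=1}^2\langle\Phi_i,\mathcal K\Phi_i\rangle
-\frac{C_\delta}{N^2}\langle\Phi,\mathcal K\Phi\rangle . \tag{5.7}
$$

Apply this to any normalized sequence $\Phi$ with energy at most $E'+\Omega(e_0+o(1))$. With (5.5) it gives

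$$
\langle\Phi_i,\mathcal K\Phi_i\rangle=O(1/N),\qquad
\limsup_N\langle u,(h-e_0)u\rangle\le C\delta .
$$

Since $\delta$ is arbitrary and $\mathcal N\le N$, we have, after a choice of phase,

$$
\|\mathcal K^{1/2}(\Phi-\psi\otimes u_0)\|\to0,\qquad\langle\Phi,\mathcal N\Phi\rangle\le C. \tag{5.8}
$$

This holds in particular for the ground state $\Psi$ of $H$. Two orthogonal sequences cannot both satisfy (5.8). So for large $N$ the ground state is unique, and the gap above it is at least $c\,\Omega$.

### *5.4 The Propagator*

Fix $k\ne0$. Let $W(dE)$ be $2/E$ times the spectral measure of $H-E_N$ in the vector $q_k\Psi$. The Euclidean propagator and the dielectric constant $\varepsilon=1-\Sigma/\omega^2$ are given by

$$
G(\nu,k)=\int\frac{E^2\,W(dE)}{E^2+\nu^2}=\frac1{k^2+\nu^2\varepsilon(i\nu,k)} .
$$

We will find the total mass of $W$ and then locate all of it.

*The total mass.* Conjugation by $e^{itD_k}$ turns $H$ into $H+k^2(tq_k+t^2/2)$. The ground state energy cannot depend on $t$. Perturbation theory in $t$ then gives $\langle q_k\rangle=0$ and

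$$
\int W(dE)=\frac1{k^2},\qquad q_k\Psi=-\frac i{k^2}(H-E_N)D_k\Psi . \tag{5.9}
$$

*Energies of order one.* By (5.1) and the resolvent identity, the resolvents of $H$ and $H'$ agree in the limit on vectors of bounded $\mathcal N$. Such vectors are dense. So for every photon state $\varphi$ and boson state $u$,

$$
e^{-itH}(\varphi\otimes\Pi u)\longrightarrow(e^{-itH_{SG}}\varphi)\otimes u. \tag{5.10}
$$

By (5.8), $q_k\Psi\to q_k\psi\otimes u_0$. Away from $E=0$, the measure $W$ therefore converges to its SG counterpart $W_{SG}$, whose mass is $G_{SG}(0,k)$.

*Energies of order $\Omega$.* Write

$$
D_k=p_k+\tfrac12\beta f_k\sqrt\rho\,X^{(N)},\qquad
X^{(N)}=\sqrt a\sum_je_k(x_j)\sigma_j^z .
$$

Up to a sign, $X^{(N)}$ is the quadrature $X$ smeared with a step approximation to $e_k$ and projected by $\Pi$. By (5.8), $X^{(N)}\Psi$ is bounded and converges weakly to $\pm\psi\otimes X_ku_0$. The term $p_k\Psi$ is bounded, so it is negligible beside $\sqrt\rho\,X^{(N)}\Psi$.

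The vector $X_ku_0$ is the one-quantum eigenstate of $h$, with squared norm $\sqrt{1-r_k}$. By (5.6), its excitation energy concentrates at

$$\omega_-=\Omega\sqrt{1-r_k}.$$

Project $D_k\Psi$ on this state and use the second equation in (5.9). In any window of fixed relative width about $\omega_-$, the mass of $W$ is asymptotically at least

$$
\frac{2\omega_-}{k^4}\cdot\frac{\beta^2f_k^2\rho}4\sqrt{1-r_k}
=\frac{\beta^2f_k^2\lambda v(1-r_k)}{k^4}
=\frac1{k^2}-G_{SG}(0,k).
$$

The last step is the Ward identity (3.7). The two contributions exhaust the total mass (5.9). Hence the lower bound is an equality, and no other weight survives:

$$
W\simeq W_{SG}+\Big[\frac1{k^2}-G_{SG}(0,k)\Big]\delta_{\omega_-}. \tag{5.11}
$$

With $\chi=\beta^2f_k^2\rho/2\Omega$, equation (3.7) gives the lower polariton branch as

$$
\omega_-^2(k)=\frac{k^2}\chi\,\frac{\Sigma_{SG}(0,k)}{k^2+\Sigma_{SG}(0,k)} . \tag{5.12}
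$$

It remains to pass from $W$ to $\varepsilon$. By (5.9),

$$\varepsilon(i\nu,k)=\frac{k^2}{G(\nu,k)}\int\frac{W(dE)}{E^2+\nu^2}.$$

The measure $W$ is supported on $E\ge c\,\Omega$. The weight omitted in (5.11) thus contributes $o(1)/(\omega_-^2+\nu^2)$ to this integral, which is a uniformly small relative error.

Along a sequence with $\nu\to0$, equations (5.11) and (5.12) give $\varepsilon\sim\Sigma_{SG}/(\nu^2+\Sigma_{SG}/\chi)$, which diverges. Along a sequence with a nonzero limit of $\nu$, they give $\varepsilon\to1+\Sigma_{SG}/\nu^2$. One formula covers both cases.

**Result 2.** *Under the assumptions at the start of this section, for each $k\ne0$,*

$$
\boxed{\;\varepsilon(i\nu,k)=\big(1+o(1)\big)\left[1+\frac{\chi\,\Sigma_{SG}(i\nu,k)}{\Sigma_{SG}(i\nu,k)+\chi\nu^2}\right]\;} \tag{5.13}
$$

*as $N\to\infty$, uniformly for real $\nu$ in any bounded interval, including $\nu=0$. The spectral lines at real frequency and their weights are given by (5.11) and (5.12). At fixed times the photon field evolves with the SG hamiltonian, as in (5.10).*

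Setting $\omega=i\nu$ and $f_k=1$ in the bracket gives (1.1).

## 6. Polaritons, Bound States and the Static Response

We now remove the regulators from the SG theory, taking $\mu\to\infty$, $\kappa\to0$ and $L\to\infty$, with $0<g<1$. This section relies on the standard exact solution of that continuum theory, which we quote and do not prove.

Let $\xi=g/(2-g)$. The spectrum consists of solitons of mass $m_s$ and breathers of mass [15]

$$m_n=2m_s\sin(n\pi\xi/2),\qquad1\le n<1/\xi .$$

Our $V$ has the short-distance normalization $\langle VV^\dagger\rangle\sim|x|^{-2g}$. With this normalization, the vacuum energy density and the soliton mass are [16]

$$
e_{SG}=-\frac{m_s^2}4\tan\frac{\pi\xi}2,\qquad
m_s=\frac{2\Gamma(\xi/2)}{\sqrt\pi\,\Gamma(\frac{1+\xi}2)}
\left[\frac{\pi\Gamma(1-g/2)}{4\Gamma(g/2)}\,\rho\,\omega_0\mu^{-g}\right]^{\frac1{2-g}} . \tag{6.1}
$$

### *6.1 The Spectrum*

By Result 2, the upper polariton is the first breather. Its dispersion relation is $\omega^2=k^2+m_1^2$, and the gap between the two branches tends to $m_1$.

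The higher breathers are bound states of polaritons. The two-polariton state exists for $g<2/3$, with binding energy $2m_1[1-\cos(\pi\xi/2)]$. By the symmetry $\phi\to-\phi$, only odd $n$ can appear in the linear response. Their weights are those of the SG propagator, which are fixed by the known form factors [17].

Since $e_{SG}\propto\lambda^{1+\xi}$, the Hellmann-Feynman theorem gives $\lambda v=(1+\xi)|e_{SG}|$. Therefore

$$
\Omega=\frac{(1+\xi)m_s^2}{2\rho}\tan\frac{\pi\xi}2,\qquad
\chi=\frac{\beta^2\rho^2}{(1+\xi)m_s^2}\cot\frac{\pi\xi}2 . \tag{6.2}
$$

The lower branch starts with velocity $\chi^{-1/2}$. It saturates at $\Omega$ for large $k$, since $r_k\to0$. Thus $\Omega$ is the dressed level splitting in the medium.

For a given species of atom, the gap grows as $\rho^{1/(2-g)}$, the dressed splitting as $\rho^{\xi}$, and the static dielectric constant as $\rho^{1-\xi}$. At one loop, by contrast, $\varepsilon-1$ is linear in $\rho$ [3].

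### *6.2 Nonlinear Polarization*

In the continuum theory the infimum defining $E_\infty$ is attained at constant $z$. To see this, exchange space and Euclidean time on a torus of period $T$. A profile taking the values $s_i\ge0$ on arcs of length $\ell_i$ has partition function ${\rm Tr}\prod_ie^{-\ell_iH_T(s_i)}$, where $H_T$ is the SG hamiltonian on a circle of length $T$. Hölder's inequality for traces gives $E[s]\ge\sum_i(\ell_i/L)E[s_i]$, so some constant profile does at least as well.

Result 1 then gives the energy density

$$\min_z\left[e_{SG}(1-z^2)^{(1+\xi)/2}-\zeta z\right].$$

The function in brackets is strictly convex. Also $E_N$ is concave in $\zeta$, so its derivative converges along with it. The polarization $\mathcal P$ therefore obeys

$$
\mathcal P=\frac{\beta\rho}2z,\qquad
\frac{\beta\mathcal E}\Omega=\frac z{(1-z^2)^{(1-g)/(2-g)}} . \tag{6.3}
$$

For weak fields this reduces to $\mathcal P=\chi\mathcal E$. That agrees with (5.13), which was derived by a different argument.

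For $g<1/2$, the uniformity of (4.2) allows all three regulators to be removed before the density is made large. For $1/2\le g<1$, we first take $\mu\le\rho$ to infinity together with $\rho$.

## 7. Comparison with the One-Loop and Semi-Classical Theories

Up to relative corrections of order $g^2$, only tadpoles contribute to the SG self-energy, so $\Sigma_{SG}=\beta^2\rho\Omega/2$. Equation (1.1) then reduces to

$$
\Sigma=\frac{\beta^2\rho}2\,\frac{\Omega\,\omega^2}{\omega^2-\Omega^2},\qquad
\Omega=\omega_0\Big(\frac{m_1}\mu\Big)^g\big(1+O(g)\big).
$$

Expanding in $g$ reproduces the lowest order self-energy of [3] and the coefficient of $\log\mu$ in its one-loop term. In the dense medium the logarithm is cut off by the polariton gap instead of by $\omega_0$.

The cutoff enters (6.1)–(6.3) only through $\omega_0\mu^{-g}$. Fixed physics thus requires $\mu\,\partial_\mu\omega_0=g\,\omega_0$ to all orders. The one-loop self-energy of [3] also requires this sign, although the beta function is printed there with the opposite one.

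The SG theory found here differs from the one proposed in [3]. That theory quantized the Bloch angle near resonance. Here the SG field is the vector potential, and its frequencies lie far above the atomic resonance.

The exponent of the gap in (6.1) agrees with the variational estimate of [8], whose Luttinger parameter is our $g$. The factor $\sqrt{1-z^2}$ also appears in their lagrangian. Their estimate of the slow velocity contains a logarithm of the cutoff, taken over from the free-fermion case. The velocity $\chi^{-1/2}$ given by (6.2) has no such logarithm for $g<1$.

## 8. Conclusions

We have obtained the dielectric constant of the current-model to all orders in $\beta$ in the dense limit, equation (5.13), and the ground state energy with the uniform error (4.2). Together with the known SG solution, these give both polariton branches, the polariton bound states and the nonlinear law (6.3).

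Result 2 takes the density to infinity at fixed length and infrared regulator, and it gives no rate of convergence. At finite density the bound states can presumably decay by emitting slow polaritons. Their widths, and the spectrum of the dilute near-resonant medium, remain to be determined.
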